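\documentclass[letterpaper,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\bf Theorem}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{definition}{\bf Definition}
\newtheorem{example}{\bf Example}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\FT}{\mathcal F}
\newcommand{\Ell}{\mathrm L_2}
\DeclareMathOperator{\sinc}{sinc}

\title{\LARGE \bf A Short Proof of the Distortion Limit in\\ Analog-to-Digital Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary Gaussian signal is observed in Gaussian noise through $f_s$ linear samples per unit time, and these samples are described with $R$ bits per unit time. Kipnis, Eldar and Goldsmith showed that the smallest mean squared error is given by reverse water-filling over the strongest spectral set of measure $f_s$, and that filter banks approach this value. We give a short, self-contained proof of both statements, with no added assumption on the spectra or the sampler. The converse follows from Bessel's inequality and holds at every finite time horizon. Achievability follows by quantizing Fourier coefficients of consecutive blocks. The same elementary water-filling inequality completes both parts.
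\end{abstract}

\section{INTRODUCTION}
Converting a waveform to bits draws on two budgets: the number of measurements and the number of bits. Sampling theory treats the first and rate-distortion theory treats the second. The analog-to-digital compression (ADX) problem of Kipnis, Eldar and Goldsmith \cite{KEG} imposes both on a noisy stationary Gaussian source. Their main result identifies the optimal distortion at sampling rate $f_s$ and bitrate $R$ as a water-filling expression $D^\star(f_s,R)$. Banks of linear time-invariant (LTI) filters with uniform samplers come arbitrarily close to it \cite[Thm.~1]{KEG}, and no bounded linear sampler does better \cite[Thm.~2]{KEG}.

The only earlier proof we know is the one in \cite{KEG}; see also the thesis \cite{Thesis} and the survey \cite{Survey}. Both of its halves rest on the exact distortion of a general filter bank. That formula is obtained in \cite{KGEW} from a polyphase decomposition, a limit of time discretizations, and a vector version of the Dobrushin--Tsybakov theorem. Achievability also uses the coding theorem for asymptotically mean stationary sources. The converse also uses the optimal filters found in \cite{KGEW}, and then passes from filter banks to periodic samplers and from periodic samplers to arbitrary ones.

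In this paper we prove the same two theorems without these tools. The idea is as follows. The best estimate of the signal from $N$ linear samples lies in a space of waveforms of dimension at most $N$. On an interval of length $T$, the energy spectra of an orthonormal basis of this space add up to a function of area at most $N$ and, by Bessel's inequality, of height at most $T$. At best, this function fills the strongest spectral set of measure $N/T$, which gives the converse. In the other direction, sinusoids restricted to long disjoint blocks nearly fill this set. Because they are time-limited and exactly orthogonal, there is no aliasing or interpolation error to estimate.

We now place these ideas in context. Reverse water-filling goes back to Kolmogorov and Pinsker \cite{Kolmogorov}, and the reduction of a noisy source to its conditional mean is due to Dobrushin and Tsybakov \cite{DT} and to Wolf and Ziv \cite{WZ}. The limit of many filter branches was studied in \cite{KGEW}, and a channel coding counterpart in \cite{CGE}. The combination of Bessel's inequality with the bathtub principle \cite[Thm.~1.14]{LL} is borrowed from the eigenvalue bounds of Berezin \cite{Berezin} and of Li and Yau \cite{LY}. Matching such a bound with localized sinusoids is a known route to Weyl's law; see, e.g., \cite{Geisinger}. Our code is a block transform code \cite{HS} in Hartley's real Fourier basis \cite{Hartley}. That Fourier bases can asymptotically replace the Karhunen--Lo\`eve basis is classical \cite{Pearl}, as is the random spherical quantizer that we use \cite{Sakrison,Lapidoth}. Our contribution is to combine these ideas into a direct proof of the ADX theorem. None of the results cited in this section is assumed in the proof.

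Section~\ref{sec:finite} recalls two facts about quantizing Gaussian vectors. Section~\ref{sec:problem} sets up the problem, Section~\ref{sec:limit} states the results, and Section~\ref{sec:conclusion} concludes. The main proofs are in the Appendix.

\section{Lossy Compression in Finite Dimensions}\label{sec:finite}
Logarithms are to base $2$, $[x]^+\triangleq\max\{x,0\}$, and
\[
\eta(r)\triangleq 1-2^{-2r},\qquad r\ge0 .
\]
All that we need from source coding is that $r$ bits per coordinate recover the fraction $\eta(r)$ of a Gaussian variance. The two classical propositions below make this precise.

\begin{prop}[{cf. \cite[Sec.~10.3]{CT}}]\label{prop:lower}
Let $\xi_1,\dots,\xi_n$ be independent zero-mean Gaussian variables with variances $\lambda_i>0$, and let the random variable $J$ take at most $2^b$ values. There are $r_i\ge0$ with $\sum_i r_i\le b$ such that $\E(\xi_i-\widehat\xi_i)^2\ge\lambda_i2^{-2r_i}$ whenever $\widehat\xi_i$ is a function of $J$.
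\end{prop}
\begin{IEEEproof}
Take $r_i=I(\xi_i;J)$. Independence gives $\sum_ir_i\le I(\xi_1,\dots,\xi_n;J)\le b$. Since the Gaussian law maximizes differential entropy for a given second moment,
\[
\tfrac12\log(2\pi e\lambda_i)-r_i=h(\xi_i|J)\le h(\xi_i-\widehat\xi_i)\le\tfrac12\log\bigl(2\pi e\,\E(\xi_i-\widehat\xi_i)^2\bigr).
\]
\end{IEEEproof}

\begin{prop}[{cf. \cite{Sakrison,Lapidoth}}]\label{prop:upper}
Let $Y^m$ consist of $m$ consecutive terms of a zero-mean stationary Gaussian sequence with variance $\lambda$, whose autocovariance tends to zero. For each $r\ge0$ there are maps $q_m:\R^m\to\R^m$, taking at most $2^{\lfloor mr\rfloor}$ values, such that
\[
\limsup_{m\to\infty}\frac1m\E\,|Y^m-q_m(Y^m)|^2\le\lambda2^{-2r}.
\]
\end{prop}
For completeness, a proof is included at the end of the Appendix.

\section{Problem Formulation and Preliminaries}\label{sec:problem}

\subsection{ADX Setting}
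The model is that of \cite{KEG}. The source $X(\cdot)$ and the noise $\epsilon(\cdot)$ are independent, real, zero-mean stationary Gaussian processes with integrable power spectral densities (PSDs) $S_X$ and $S_\epsilon$. They are continuous in mean square, and we work with measurable versions. Put $X_\epsilon\triangleq X+\epsilon$ and $\sigma_X^2\triangleq\int S_X$. Integrals without limits are over $\R$, and $\mu$ is Lebesgue measure.

For a time horizon $T$, a sampler $S$ produces from $X_\epsilon(\cdot)$ a vector $Y_T\in\R^{N_T}$. An encoder maps $Y_T$ to an index $J$ with at most $2^{\lfloor TR\rfloor}$ values, and a decoder maps $J$ to a waveform $\widehat X$. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $\Ell[-T/2,T/2]$, and define
\[
D_T(S,R)\triangleq\inf\frac1T\E\|X-\widehat X\|^2,\qquad D(S,R)\triangleq\liminf_{T\to\infty}D_T(S,R).
\]
The infimum is over encoders and decoders. Only square integrable waveforms need be considered.

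\subsection{Bounded Linear Sampling}
Let $\mathcal H$ be the mean-square closed linear span of $\{X_\epsilon(t),\,t\in\R\}$. A bounded linear sampler has a kernel $K_H$ and a discrete sampling set $\Lambda$. Its output $Y_T$ consists of the samples $\int K_H(t_n,u)X_\epsilon(u)\,du$ with $t_n\in\Lambda\cap[-T/2,T/2]$. Its rate is measured by
\[
d^+(\Lambda)\triangleq\limsup_{T\to\infty}N_T/T .
\]
In \cite[Sec.~III-B]{KEG} each such sample is defined, through the spectral isometry, as an element of $\mathcal H$. This is the only property we use, so the reader may regard $Y_T$ as any $N_T$ elements of $\mathcal H$.

\subsection{Multi-Branch LTI Sampling}
A multi-branch LTI (MB-LTI) sampler of rate $f_s$ passes $X_\epsilon(\cdot)$ through $L$ filters and samples each output at the times $n\tau$, where $\tau\triangleq L/f_s$. The vector $Y_T$ contains the samples of all branches with
\begin{equation}\label{eq:window}
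|n|<\lfloor T/\tau\rfloor/2 .
\end{equation}

\subsection{Three Basic Relations}
Let $Z(t)\triangleq\E[X(t)|X_\epsilon(\cdot)]$. This is the response to $X_\epsilon(\cdot)$ of the Wiener filter $Q\triangleq S_X/(S_X+S_\epsilon)$, where $0/0=0$. Its PSD, written $S_{X|X_\epsilon}$ in \cite{KEG}, is the even function
\[
s(f)\triangleq\frac{S_X^2(f)}{S_X(f)+S_\epsilon(f)}\le S_X(f).
\]
Let also $\widetilde X(t)\triangleq\E[X(t)|Y_T]=\E[Z(t)|Y_T]$. A reconstruction $\widehat X$ is a function of $Y_T$, and hence of $X_\epsilon(\cdot)$. The orthogonality principle therefore gives
\begin{equation}\label{eq:decomp}
\E\|X-\widehat X\|^2=T\sigma_X^2-\E\|V\|^2+\E\|V-\widehat X\|^2\qquad\text{for both }V=Z\text{ and }V=\widetilde X .
\end{equation}

Next, let $\{e_i\}$ be real orthonormal functions that vanish outside an interval $A$, and let $\FT e_i$ be their Fourier transforms. The definition of the PSD gives
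\begin{equation}\label{eq:variance}
\E\Bigl(\int Z(t)e_i(t)\,dt\Bigr)^2=\int s\,|\FT e_i|^2 .
\end{equation}
Bessel's inequality, applied to the complex exponential of frequency $f$ on $A$, gives
\begin{equation}\label{eq:bessel}
\sum_i|\FT e_i(f)|^2\le\mu(A),\qquad f\in\R .
\end{equation}

\section{The Distortion Limit}\label{sec:limit}

\subsection{Definition and Main Results}
We take $f_s>0$, $R>0$ and $\sigma_X^2>0$.\footnote{If one of these vanishes, then $D^\star=\sigma_X^2$, which $\widehat X=0$ attains. The converse is immediate for $R=0$ or $\sigma_X^2=0$. For $f_s=0$ it follows by letting $f_s\downarrow0$, since $\Gamma(s)\le\int_Fs\to0$ in Definition~\ref{def:D}.} It is convenient to define water-filling for a general spectrum.

\begin{definition}\label{def:D}
Let $g\ge0$ satisfy $0<\int g<\infty$. Put $\kappa\triangleq\inf\{x\ge0:\mu\{g>x\}\le f_s\}$, and choose a set $F$ with
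\begin{equation}\label{eq:top}
\mu(F)=f_s,\qquad\{g>\kappa\}\subset F\subset\{g\ge\kappa\}.
\end{equation}
Define
\begin{equation}\label{eq:Gamma}
\Gamma(g)\triangleq\int_F[g-\theta]^+,\qquad\text{where $\theta>0$ solves}\quad R=\frac12\int_F\log^+(g/\theta).
\end{equation}
The ADX distortion limit is $D^\star(f_s,R)\triangleq\sigma_X^2-\Gamma(s)$.
\end{definition}

A set $F$ exists because $\mu\{g>\kappa\}\le f_s\le\mu\{g\ge\kappa\}$, and the choice of $F$ does not affect \eqref{eq:Gamma}. The last integral in \eqref{eq:Gamma} decreases continuously in $\theta$ from $\infty$ to $0$, strictly while it is positive, so $\theta$ exists and is unique. Up to null sets and frequencies where $g=0$, the sets \eqref{eq:top} are the maximizers of $\int_Fg$ subject to $\mu(F)\le f_s$. Thus $D^\star$ is the function of \cite[Def.~1]{KEG}. We note that
\begin{equation}\label{eq:alloc}
\Gamma(g)=\int_Fg\,\eta(\rho)\quad\text{and}\quad\int_F\rho=R,\qquad\text{where }\rho\triangleq\tfrac12\log^+(g/\theta).
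\end{equation}

The following statements contain Theorems~1 and~2 and Corollary~3 of \cite{KEG}.

\begin{thm}[achievability]\label{thm:ach}
For every $f_s$ and $\delta>0$ there is an MB-LTI sampler $S$ of rate $f_s$ such that, for all $R$,
\[
\limsup_{T\to\infty}D_T(S,R)<D^\star(f_s,R)+\delta .
\]
\end{thm}

\begin{thm}[converse]\label{thm:conv}
Every bounded linear sampler $S$ satisfies, for all $f_s$, $R$ and $T$,
\begin{equation}\label{eq:conv}
D_T(S,R)\ge D^\star(f_s,R)-\frac{\sigma_X^2}{f_s}\Bigl[\frac{N_T}{T}-f_s\Bigr]^+ .
\end{equation}
In particular, $d^+(\Lambda)\le f_s$ implies $D(S,R)\ge D^\star(f_s,R)$.
\end{thm}

\begin{cor}\label{cor:finite}
At any horizon $T$ with $N_T\le Tf_s$, we have $D_T(S,R)\ge D^\star(f_s,R)$.
\end{cor}

Both theorems are proved in the Appendix from one inequality, which says that no allocation of bandwidth and bits improves on \eqref{eq:alloc}. For Theorem~\ref{thm:ach} we apply it to a staircase approximation of $s$, whose steps are the variances of block Fourier coefficients. For Theorem~\ref{thm:conv} we apply it to $s$ itself, with bandwidth allocated according to the energy spectra of the principal components of $\widetilde X$.

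\begin{example}[flat PSD]
Let $S_X=\sigma_X^2/(2W)$ on $[-W,W]$, with no noise. Corollary~\ref{cor:finite} with $f_s=N/T$ and $R=b/T$ shows that any $b$-bit description of any $N\le2WT$ linear samples leaves a distortion of at least $\sigma_X^2\bigl(1-\frac{N}{2WT}\,\eta(b/N)\bigr)$.
\end{example}

\subsection{Optimal Sampling Rate}
The critical rate of \cite[Prop.~4]{KEG} can be read off from Definition~\ref{def:D}. Let $\theta_0$ solve $R=\frac12\int\log^+(s/\theta_0)$, and put $f_R\triangleq\mu\{s>\theta_0\}$. If $f_s\ge f_R$, then $\kappa\le\theta_0$, so $F$ contains $\{s>\theta_0\}$ and $\theta=\theta_0$. Hence
\[
D^\star(f_s,R)=\sigma_X^2-\int[s-\theta_0]^+,\qquad f_s\ge f_R .
\]
The right side is the Dobrushin--Tsybakov distortion \cite{DT}, in which sampling is unconstrained.

\subsection{Discussion}
The proof of \eqref{eq:conv} treats one horizon at a time and never refers to the sampling instants. It therefore also covers samplers that are redesigned for each $T$. The filters constructed for Theorem~\ref{thm:ach} have real impulse responses and bounded transfer functions.

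The proof in \cite{KEG} compares water-filling expressions through a proposition (Proposition~9 of the arXiv version) stating that a spectrum with at least as large an integral gives at least as large a reduction in distortion. This needs a further hypothesis. The spectra $2\cdot\mathbf 1_{[0,1]}$ and $\mathbf 1_{[0,2]}$ have equal integrals, yet they give the different reductions $2\eta(R)$ and $2\eta(R/2)$. Proposition~\ref{prop:water} below supplies the comparisons that are needed, so the two theorems are unaffected.

\section{Conclusions}\label{sec:conclusion}
The ADX limit can be established without computing the distortion of a general sampler. A sampling constraint bounds the dimension of the space in which the signal is estimated, and Bessel's inequality turns this into a bound on bandwidth. A block Fourier transform followed by vector quantization meets the bound asymptotically. The dimension count depends on linearity, so it does not address the question about nonlinear samplers raised in \cite{KEG}.

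\appendix[Proofs]

\subsection{A Water-Filling Inequality}

\begin{prop}\label{prop:water}
Let $g$ and $\kappa$ be as in Definition~\ref{def:D}. Let $w_1,\dots,w_n$ and $\rho_1,\dots,\rho_n$ be nonnegative measurable functions such that $w\triangleq\sum_iw_i$ is integrable, $w\le1$, and $\int\sum_iw_i\rho_i\le R$. Then
\[
\int g\sum_iw_i\,\eta(\rho_i)\le\Gamma(g)+\kappa\Bigl[\int w-f_s\Bigr]^+ .
\]
\end{prop}
\begin{IEEEproof}
Take $F$ and $\theta$ from Definition~\ref{def:D}, and set $\beta\triangleq2\theta\ln2$ and
\[
\phi(x)\triangleq\max_{r\ge0}\,\{x\,\eta(r)-\beta r\},\qquad x\ge0 .
\]
This function is nondecreasing, and $0\le\phi(x)\le x$. Differentiation in $r$ shows that the maximum is attained at $r=\frac12\log^+(x/\theta)$. Hence \eqref{eq:alloc} gives $\Gamma(g)=\beta R+\int_F\phi(g)$. By \eqref{eq:top} and $0\le w\le1$, we have $(w-\mathbf 1_F)\bigl(\phi(g)-\phi(\kappa)\bigr)\le0$ everywhere. Using first the definition of $\phi$ and then this inequality,
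\[
\int g\sum_iw_i\,\eta(\rho_i)\le\beta R+\int w\,\phi(g)\le\beta R+\int_F\phi(g)+\phi(\kappa)\Bigl(\int w-f_s\Bigr).
\]
The claim follows since $0\le\phi(\kappa)\le\kappa$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:ach}}

\subsubsection*{Step 1 (the sampler)}
Fix $L$ and let $\tau=L/f_s$. The functions
\[
e_k(t)\triangleq\tau^{-1/2}\bigl(\cos(2\pi kt/\tau)+\sin(2\pi kt/\tau)\bigr)\mathbf 1_{|t|\le\tau/2},\qquad k\in\mathbb Z,
\]
are real and orthonormal. Write $\sinc u=\sin(\pi u)/(\pi u)$. The real and imaginary parts of $\FT e_k(f)$ are $\frac{\sqrt\tau}{2}\bigl(\sinc(\tau f+k)\pm\sinc(\tau f-k)\bigr)$, so
\[
|\FT e_k(f)|^2=\frac\tau2\bigl(\sinc^2(\tau f+k)+\sinc^2(\tau f-k)\bigr).
\]
Since $s$ is even,
\begin{equation}\label{eq:lambda}
\lambda_k\triangleq\int s\,|\FT e_k|^2=\int s\Bigl(\frac{k+u}{\tau}\Bigr)\sinc^2(u)\,du>0 .
\end{equation}
By \eqref{eq:bessel}, $\sum_k\lambda_k\le\tau\int s<\infty$. We may therefore choose a set $K$ of $L$ indices with the largest values of $\lambda_k$.

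Let $S$ be the MB-LTI sampler with filters $H_k(f)\triangleq Q(f)\,\FT e_k(-f)$, $k\in K$. It has rate $f_s$ and does not depend on $R$. Its samples are
\[
Y_{k,n}=\int Z(t)\,e_k(t-n\tau)\,dt .
\]
For each $k$ they form a stationary Gaussian sequence of variance $\lambda_k$. Its autocovariance $\int s(f)|\FT e_k(f)|^2\cos(2\pi n\tau f)\,df$ tends to zero by the Riemann--Lebesgue lemma.

\subsubsection*{Step 2 (the code)}
Define the integrable staircase function
\[
s_L(f)\triangleq\lambda_k\qquad\text{for }k-\tfrac12\le\tau f<k+\tfrac12 .
\]
Each step has width $1/\tau=f_s/L$, so the steps indexed by $K$ form a set \eqref{eq:top} for $g=s_L$. Given $R$, relation \eqref{eq:alloc} thus provides numbers $r_k\ge0$ with
\[
\Gamma(s_L)=\frac1\tau\sum_{k\in K}\lambda_k\,\eta(r_k),\qquad\sum_{k\in K}r_k=\tau R .
\]
Let $n$ range over the integers satisfying \eqref{eq:window}, and let $m$ be their number. Then $T/\tau-2<m\le T/\tau$, and the blocks $[n\tau-\tau/2,\,n\tau+\tau/2]$ lie in $[-T/2,T/2]$. Hence the functions $e_k(t-n\tau)$ are orthonormal on that interval, and the $Y_{k,n}$ are the corresponding coefficients of $Z$.

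Quantize the $m$ samples of branch $k$ at rate $r_k$ using Proposition~\ref{prop:upper}, and call the results $\widehat Y_{k,n}$. This takes $\sum_k\lfloor mr_k\rfloor\le\lfloor TR\rfloor$ bits. The decoder outputs $\widehat X(t)=\sum_{k\in K}\sum_n\widehat Y_{k,n}e_k(t-n\tau)$. By \eqref{eq:decomp} with $V=Z$ and orthonormality,
\[
\E\|X-\widehat X\|^2=T\sigma_X^2-\sum_{k\in K}\sum_n\Bigl(\lambda_k-\E(Y_{k,n}-\widehat Y_{k,n})^2\Bigr).
\]
Dividing by $T$ and using $m/T\to1/\tau$, we obtain
\begin{equation}\label{eq:staircase}
\limsup_{T\to\infty}D_T(S,R)\le\sigma_X^2-\Gamma(s_L).
\end{equation}

\subsubsection*{Step 3 (the number of branches)}
Put $\delta_L\triangleq\int[s-s_L]^+$, which does not depend on $R$. Let $F$ and $\rho$ be as in \eqref{eq:alloc} for $g=s$. Then
\[
\Gamma(s)=\int_Fs\,\eta(\rho)\le\delta_L+\int_Fs_L\,\eta(\rho)\le\delta_L+\Gamma(s_L),
\]
where the last step is Proposition~\ref{prop:water} for $g=s_L$ and the single pair $(w_1,\rho_1)=(\mathbf 1_F,\rho)$. So the right side of \eqref{eq:staircase} is at most $D^\star(f_s,R)+\delta_L$, and it remains to show that $\delta_L\to0$ as $L\to\infty$.

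Let $f$ be a Lebesgue point of $s$, let $k$ index the step containing $f$, and fix $a>0$. As $L\to\infty$,
\[
\int_{-a}^a\Bigl|s\Bigl(\frac{k+u}\tau\Bigr)-s(f)\Bigr|\,du\le\tau\int_{|\nu-f|\le(a+1)/\tau}|s(\nu)-s(f)|\,d\nu\to0 .
\]
By \eqref{eq:lambda}, $\liminf_Ls_L(f)\ge s(f)\int_{-a}^a\sinc^2$. Since $a$ is arbitrary and $\int\sinc^2=1$, we conclude that $[s-s_L]^+\to0$ almost everywhere. These functions are dominated by $s$, so $\delta_L\to0$. Any $L$ with $\delta_L<\delta$ proves the theorem. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:conv}}
Fix $T$, an encoder and a decoder. By joint Gaussianity, $\widetilde X$ is a linear combination of $N_T$ fixed continuous waveforms, with the samples as coefficients. It is thus a Gaussian vector in a subspace of $\Ell[-T/2,T/2]$ of dimension at most $N_T$. Diagonalizing its covariance gives
\[
\widetilde X=\sum_{i=1}^n\xi_ie_i,\qquad n\le N_T,
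\]
where the $e_i$ are orthonormal on $[-T/2,T/2]$ and the $\xi_i$ are independent zero-mean Gaussian variables with variances $\lambda_i>0$. Extend each $e_i$ by zero. We have $\xi_i=\E[\langle Z,e_i\rangle|Y_T]$, so Jensen's inequality and \eqref{eq:variance} give
\[
\lambda_i\le\int s\,|\FT e_i|^2 .
\]
Take the $r_i$ from Proposition~\ref{prop:lower} with $b=TR$, and put $w_i\triangleq|\FT e_i|^2/T$. By \eqref{eq:decomp} with $V=\widetilde X$,
\begin{align*}
\frac1T\E\|X-\widehat X\|^2&\ge\sigma_X^2-\frac1T\sum_i\Bigl(\lambda_i-\E\bigl(\xi_i-\langle\widehat X,e_i\rangle\bigr)^2\Bigr)\\
&\ge\sigma_X^2-\frac1T\sum_i\lambda_i\,\eta(r_i)\ \ge\ \sigma_X^2-\int s\sum_iw_i\,\eta(r_i).
\end{align*}
By \eqref{eq:bessel}, $\sum_iw_i\le1$. By Plancherel's theorem $\int w_i=1/T$, so $\int\sum_iw_i\le N_T/T$ and $\int\sum_iw_ir_i\le R$. Proposition~\ref{prop:water}, with $g=s$ and the constant functions $\rho_i=r_i$, bounds the last integral in the display by $\Gamma(s)+\kappa[N_T/T-f_s]^+$. Since $\kappa f_s\le\int_Fs\le\sigma_X^2$, this proves \eqref{eq:conv}. If $d^+(\Lambda)\le f_s$, the last term of \eqref{eq:conv} tends to zero as $T\to\infty$. \hfill$\square$

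\subsection{Proof of Proposition~\ref{prop:upper}}
If $r\lambda=0$, take $q_m=0$. Otherwise rescale so that $\lambda=1$, and put $M\triangleq2^{\lfloor mr\rfloor}$ and $\alpha\triangleq\sqrt{\eta(r)}$. Draw $U_1,\dots,U_M$ uniformly from the unit sphere of $\R^m$, independently of each other and of $Y^m$. The number $\gamma_m\triangleq\E\max_j(U_j\cdot v)$ is the same for every unit vector $v$.

For $m\ge3$, the variable $U_1\cdot v$ has density $c_m(1-x^2)^{(m-3)/2}$ on $[-1,1]$, and normalization forces $c_m\ge1/2$. For $0<a<b<\alpha$ it follows that
\[
p\triangleq\mathbb P(U_1\cdot v\ge a)\ge\tfrac12(b-a)(1-b^2)^{m/2}.
\]
Since $1-b^2>2^{-2r}$, we have $Mp\to\infty$, and so $\gamma_m\ge a-2(1-p)^M\to a$. Therefore $\liminf_m\gamma_m\ge\alpha$.

The variable $|Y^m|^2/m$ has mean $1$ and variance $2m^{-2}\sum_{i,j\le m}(\E Y_iY_j)^2$, which tends to zero. As $|\sqrt x-1|\le|x-1|$, this gives $\E|Y^m|/\sqrt m\to1$. Mapping $Y^m$ to the nearest of the points $\alpha\sqrt m\,U_j$ yields
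\[
\frac1m\E\min_j\bigl|Y^m-\alpha\sqrt m\,U_j\bigr|^2=1+\alpha^2-2\alpha\gamma_m\frac{\E|Y^m|}{\sqrt m},
\]
whose upper limit is at most $1-\alpha^2=2^{-2r}$. For each $m$, some realization of the $U_j$ does at least as well as this average, and it defines $q_m$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{KEG}
A.~Kipnis, Y.~C. Eldar, and A.~J. Goldsmith, ``Fundamental distortion limits of analog-to-digital compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~9, pp. 6013--6033, 2018. Numbering follows arXiv:1601.06421.

\bibitem{Thesis}
A.~Kipnis, ``Fundamental performance limits of analog-to-digital compression,'' Ph.D. dissertation, Stanford University.

\bibitem{Survey}
A.~Kipnis, Y.~C. Eldar, and A.~J. Goldsmith, ``Analog-to-digital compression: A new paradigm for converting signals to bits,'' \emph{IEEE Signal Process. Mag.}, vol.~35, no.~3, pp. 16--39, 2018.

\bibitem{KGEW}
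A.~Kipnis, A.~J. Goldsmith, Y.~C. Eldar, and T.~Weissman, ``Distortion rate function of sub-Nyquist sampled Gaussian sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~1, pp. 401--429, 2016.

\bibitem{Kolmogorov}
A.~N. Kolmogorov, ``On the Shannon theory of information transmission in the case of continuous signals,'' \emph{IRE Trans. Inf. Theory}, vol.~2, no.~4, pp. 102--108, 1956.

\bibitem{DT}
R.~Dobrushin and B.~Tsybakov, ``Information transmission with additional noise,'' \emph{IRE Trans. Inf. Theory}, vol.~8, no.~5, pp. 293--304, 1962.

\bibitem{WZ}
J.~Wolf and J.~Ziv, ``Transmission of noisy information to a noisy receiver with minimum distortion,'' \emph{IEEE Trans. Inf. Theory}, vol.~16, no.~4, pp. 406--411, 1970.

\bibitem{CGE}
Y.~Chen, A.~J. Goldsmith, and Y.~C. Eldar, ``Channel capacity under sub-Nyquist nonuniform sampling,'' arXiv:1204.6049, 2012.

\bibitem{LL}
E.~H. Lieb and M.~Loss, \emph{Analysis}, 2nd~ed. American Mathematical Society, 2001.

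\bibitem{Berezin}
F.~A. Berezin, ``Covariant and contravariant symbols of operators,'' \emph{Math. USSR Izv.}, vol.~6, pp. 1117--1151, 1972.

\bibitem{LY}
P.~Li and S.-T. Yau, ``On the Schr\"odinger equation and the eigenvalue problem,'' \emph{Comm. Math. Phys.}, vol.~88, pp. 309--318, 1983.

\bibitem{Geisinger}
L.~Geisinger, ``A short proof of Weyl's law for fractional differential operators,'' arXiv:1309.1867, 2013.

\bibitem{HS}
J.~J.~Y. Huang and P.~M. Schultheiss, ``Block quantization of correlated Gaussian random variables,'' \emph{IEEE Trans. Commun. Syst.}, vol.~11, no.~3, pp. 289--296, 1963.

\bibitem{Hartley}
R.~V.~L. Hartley, ``A more symmetrical Fourier analysis applied to transmission problems,'' \emph{Proc. IRE}, vol.~30, no.~3, pp. 144--150, 1942.

\bibitem{Pearl}
J.~Pearl, ``On coding and filtering stationary signals by discrete Fourier transforms,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~2, pp. 229--232, 1973.

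\bibitem{Sakrison}
D.~J. Sakrison, ``A geometric treatment of the source encoding of a Gaussian random variable,'' \emph{IEEE Trans. Inf. Theory}, vol.~14, no.~3, pp. 481--486, 1968.

\bibitem{Lapidoth}
A.~Lapidoth, ``On the role of mismatch in rate distortion theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~1, pp. 38--47, 1997.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.

\end{thebibliography}

\end{document}
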